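\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=14cm,textheight=22cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf On the ringing effect at arbitrary times for periodic dispersive equations, and the size of its error term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small McLaughlin and Pitt showed that periodic solutions to the dispersive equation of order $n$ ring near a jump when time tends to a rational value through points satisfying a Diophantine condition. We remove the condition, and obtain an asymptotic formula which is uniform in space, holds for all data of bounded variation, and has a smaller error. We then show that the true order of the error at time $t$ is $t^{1/(2n-2)}$, by finding its mean square asymptotically. A uniform bound of exactly this order holds for $n=2$, and fails along every sequence of times for $n\ge3$. For most times the error in the ringing profile is uniformly $O(t^{1/(2n)-\eps})$.}

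\begin{center}
{\small\bf Keywords: ringing effect; Talbot effect; Weyl sums; stationary phase; decoupling}
\end{center}

\hrule

\section{Introduction}

Fix $n\ge2$, and let $U(t,x)$ be the weak solution, of period one in $x$, to
\begin{equation}\label{pde}
\partial_x^nU=(2\pi i)^{n-1}\partial_tU,\qquad U(0,x)=f(x).
\end{equation}
Throughout, $f$ has finite variation $V(f)$ over a period, and equals the mean of its one-sided limits at every point. If $c_k$ are its Fourier coefficients and $e(\xi)=e^{2\pi i\xi}$, then
\[
U(t,x)=\lim_{K\to\infty}\sum_{|k|\le K}c_k\,e(tk^n+xk).
\]
The limit exists everywhere, by a theorem of Arkhipov \& Oskolkov 1989 recalled below. The basic example is the \emph{box}, the periodic extension of the characteristic function of $(-\gamma,\gamma)$, where $0<\gamma<1/2$.

On the whole line, the jump $\frac12\sgn x$ evolves into $\Phi(xt^{-1/n})$, where
\[
\Phi(s)={\rm p.v.}\int_{-\infty}^{\infty}e(y^n+sy)\frac{dy}{2\pi iy}.
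\]
The ringing is carried by the difference $\Psi(s)=\Phi(s)-\frac12\sgn s$, which satisfies
\begin{equation}\label{decay}
\Psi(s)\ll(1+|s|)^{-n/(2n-2)}.
\end{equation}
We refer to DiFranco \& McLaughlin 2005 and Biondini \& Trogdon 2017 for this theory; a proof of \eqref{decay} is included in section 5.

Periodic solutions show the Talbot effect. At a rational time the solution is a finite linear combination of translates of $f$ (Berry \& Klein 1996, Olver 2010, and Theorem 1.4 of McLaughlin \& Pitt 2011), while at an irrational time it is continuous (Oskolkov 1992). Both kinds of time accumulate at zero, so it is not clear how well the whole-line picture survives. For the box this is measured by
\[
D(t,s)=U(t,\gamma+st^{1/n})-\tfrac12+\Phi(s).
\]
The main result of McLaughlin \& Pitt 2011, their Theorem 1.5, is that for bounded $s$
\[
D(t,s)\ll t^{\alpha\Delta/2^{n-1}-\eps}+t^{\alpha n-1}.
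\]
Here $0<\Delta<1$ (with $\Delta<1/2$ if $n=2$) and $1/(n-\Delta)<\alpha<1/(n-1)$, and $t$ is restricted. A rational $t$ must not have too large a denominator, and an irrational $t$ must have rational approximations at every sufficiently large scale. The exponent is always less than $2^{1-n}/(n-1)$. (We take the profile for odd $n$ from their proof, since their statement carries a superfluous factor $e(y^n)$.)

Our first theorem has no restriction on $t$ or $x$. Put
\[
\theta_3=\frac2{11},\qquad\theta_4=\frac1{14},\qquad\theta_5=\frac1{30},\qquad\theta_n=\frac{54}{(2n+3)^3}\quad(n\ge6),
\]
and, for an arbitrary $\eps>0$, let $r_2(t)=t^{1/2}$ and $r_n(t)=t^{\theta_n-\eps}$ for $n\ge3$.

\begin{theorem}\label{T1}
For all $f$, all $0<t<1$ and all real $x$,
\begin{equation}\label{main}
U(t,x)=f(x)+\int_{(x-\frac12,\,x+\frac12]}\Psi\big((x-y)t^{-1/n}\big)\,df(y)+O\big(V(f)\,r_n(t)\big).
\end{equation}
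The $L^2$ norm of the error over a period is $O(V(f)\,t^{1/(2n-2)})$. The implied constants depend only on $n$ and $\eps$.
\end{theorem}

\begin{corollary}\label{C1}
Let $f$ be a step function and let $g=U(a/q,\cdot)$. Suppose that $g$ jumps by $[g]$ at $x_0$ and has no other jump within $2\delta$ of $x_0$. Then for all $0<t<1$ and $|s|\le\delta t^{-1/n}$,
\[
U\big(a/q+t,\,x_0+st^{1/n}\big)=g(x_0)+[g]\,\Phi(s)+O(r_n(t)),
\]
with a constant depending on $g$, $\delta$, $n$ and $\eps$. In particular $D(t,s)\ll r_n(t)$ uniformly for $|s|\le\min(\gamma,\frac12-\gamma)t^{-1/n}$.
\end{corollary}

Times just below $a/q$ reduce to this case by conjugation when $n$ is even, and by reflection in $x$ when $n$ is odd.

We next find the true size of $D$. It is governed by the waves which arrive from all the other jumps. Let $p=n/(n-1)$, let $\zeta(p,\cdot)$ be the Hurwitz zeta function, and put
\[
\sigma^2=\frac{n^{1/(n-1)}}{4\pi^2(n-1)}\times
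\begin{cases}
2\zeta(p)+\zeta(p,2\gamma)+\zeta(p,1-2\gamma)&\text{if $n$ is even,}\\
2\zeta(p)+2\zeta(p,1-2\gamma)&\text{if $n$ is odd.}
\end{cases}
\]
A set of times has \emph{density one} if the proportion of $(0,t_0)$ which it occupies tends to $1$ as $t_0\to0$.

\begin{theorem}\label{T2}
Fix $S>0$, and let
\[
Y(t)=\frac{t^{-1/(n-1)}}{2S}\int_{-S}^S|D(t,s)|^2\,ds .
\]
\begin{enumerate}
\item For every $n\ge2$ we have $\liminf_{t\to0^+}Y(t)\ge\sigma^2$.
\item If $n=2$ or $3$, then $Y(t)\to\sigma^2$ as $t\to0^+$ without restriction. If $n\ge4$, the same holds through a set of density one.
\item For each fixed $s\ne0$,
\[
\lim_{t_0\to0^+}\frac1{t_0}\int_{t_0}^{2t_0}t^{-1/(n-1)}|D(t,s)|^2\,dt=\sigma^2 .
\]
\item If $n\ge3$, then $t^{-1/(2n-2)}\sup_{|s|\le S}|D(t,s)|\to\infty$ as $t\to0^+$.
\end{enumerate}
\end{theorem}

Thus the natural guess, that $D(t,s)\ll t^{1/(2n-2)}$ uniformly for $|s|\le S$, is true precisely when $n=2$, and is then best possible at every small time. For $n\ge3$ no choice of times makes it true. On the other hand, discarding a thin set of times brings the uniform exponent close to $1/(2n-2)$.

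\begin{theorem}\label{T3}
Let $n\ge3$, and fix $\gamma$, $S$ and $\eps>0$. For all $t\in[t_0,2t_0]\subset(0,1)$ outside a set of measure $O(t_0^{1+\eps})$, the following hold.
\begin{enumerate}
\item The error in \eqref{main} is $O(V(f)\,t^{1/(3n-4)-\eps})$ for all $f$ and all $x$.
\item $\sup_{|s|\le S}|D(t,s)|\ll t^{1/(2n)-\eps}$.
\end{enumerate}
\end{theorem}

Ignoring $\eps$, the exponents for $\sup_{|s|\le S}|D(t,s)|$ compare as follows.
\[
\begin{array}{l|cccccc}
n&2&3&4&5&6&n\to\infty\\ \hline
\text{McLaughlin \& Pitt, restricted }t&1/4&1/8&1/24&1/64&1/160&2^{1-n}/n\\
\text{Theorem \ref{T1}, all }t&1/2&2/11&1/14&1/30&2/125&27/(4n^3)\\
\text{Theorem \ref{T3}, most }t&&1/5&1/8&1/10&1/12&1/(2n)\\
\text{Limit set by Theorem \ref{T2}}&1/2&1/4&1/6&1/8&1/10&1/(2n)
\end{array}
\]

For $n\ge3$ we expect the uniform bound $O(t^{1/(2n-2)-\eps})$ at all times, but we have not proved it, even for most times. We can say exactly what it requires. Fix an even smooth function $0\le\phi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $w(u)=\phi(u)-\phi(2u)$, and put
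\[
B_N(t,x)=\sum_kw(k/N)\frac{e(tk^n+xk)}{2\pi ik}.
\]

\begin{proposition}\label{P1}
Let $n\ge3$ and $0<\theta\le1/(2n-2)$. Then \eqref{main} holds with $\theta$ in place of $\theta_n$ if and only if, for every $\eps>0$, we have $B_N(t,x)\ll t^{\theta-\eps}$ uniformly in $x$ and in $N\ge t^{-1/(n-1)}$.
\end{proposition}

For example, $\theta=1/4$ when $n=3$ would require the bound $N^{5/8+\eps}$ for smoothed cubic Weyl sums with leading coefficient $N^{-3/2}$. Weyl's inequality gives only $N^{3/4+\eps}$ for these.

Several of the ideas used here are old. The separation into small and large frequencies, with Poisson summation for the former, follows McLaughlin \& Pitt 2011. The summation over major arcs in section 3 is a quantitative form of the method of Arkhipov \& Oskolkov 1989 and Stein \& Wainger 1990. Oskolkov 1992 studies the local behaviour of these series near rational points, and we claim no novelty for the bare limit $D\to0$; our concern is the rate. The case $n=2$ of Theorem \ref{T1} is a short consequence of theta inversion and the Arkhipov--Oskolkov theorem, and closely related functional equations appear in Rivoal \& Seuret 2015. Chamizo \& Ubis 2014 use Poisson summation and averaging for polynomial Fourier series with more rapidly decaying coefficients. Erdo\u{g}an \& Shakan 2019 apply Weyl sums and space-time moments to the Talbot effect. Theorem \ref{T2} is modelled on the mean square and $\Omega$ theorems for the divisor problem (Cram\'er 1922, Hardy 1916).

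The proofs use the following published results. First, Arkhipov \& Oskolkov 1989 show that, for real polynomials $F$ of degree at most $n$,
\begin{equation}\label{AO}
\sum_{0<|k|\le K}\frac{e(F(k))}k\ll_n1,
\end{equation}
and that these sums converge as $K\to\infty$. For $(a,q)=1$, Hua's bound (Vaughan 1997, Theorem 7.1) is
\begin{equation}\label{Hua}
G(a,b;q):=\sum_{r\bmod q}e\big((ar^n+br)/q\big)\ll q^{1-1/n+\eps}.
\end{equation}
Next, let $N\ge1$ and let $\Sigma=N^{-1}\sum e(F(k))$, the sum being over an interval of length $O(N)$. Suppose that $F$ is a polynomial of degree $n$ whose leading coefficient is within $q^{-2}$ of a reduced fraction $a/q$. Then Weyl's inequality (Vaughan 1997, Lemma 2.4) gives
\begin{equation}\label{Weyl}
\Sigma\ll N^\eps\big(q^{-1}+N^{-1}+qN^{-n}\big)^{2^{1-n}}.
\end{equation}
Suppose instead that $F$ is smooth and $|F^{(j)}|\asymp\lambda_j$ on the interval. Then van der Corput's test (Titchmarsh 1986, Theorems 5.9, 5.11 and 5.13) and Theorem 1 of Heath-Brown 2017 give, respectively,
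\begin{align}
\Sigma&\ll\lambda_j^{1/(2^j-2)}+N^{-2^{2-j}}\lambda_j^{-1/(2^j-2)}&&(j\ge2),\label{vdC}\\
\Sigma&\ll N^\eps\Big(\lambda_j^{\frac1{j(j-1)}}+N^{-\frac1{j(j-1)}}+N^{-\frac2{j(j-1)}}\lambda_j^{-\frac2{j^2(j-1)}}\Big)&&(j\ge3).\label{HB}
\end{align}
By partial summation these bounds apply to $B_N$, with $\lambda_j=tN^{n-j}$ for $2\le j\le n$. Finally, let $I_i$ be disjoint intervals of length $\delta\le2$. Let $F_i$ be Schwartz functions on $\mathbb R^2$ whose Fourier transforms are supported where $\xi_1\in I_i\cap[\frac14,4]$ and $|\xi_2-\xi_1^n|\ll\delta^2$. The decoupling theorem of Bourgain \& Demeter 2015 gives
\begin{equation}\label{BD}
\Big\|\sum_iF_i\Big\|_6\ll\delta^{-\eps}\Big(\sum_i\|F_i\|_6^2\Big)^{1/2}.
\end{equation}

Section 2 sets up the decomposition. Sections 3, 4 and 5 treat the very large, intermediate and small frequencies, and prove Theorem \ref{T1}, Corollary \ref{C1} and Proposition \ref{P1}. Theorem \ref{T2} occupies sections 6 and 7, and Theorem \ref{T3} is proved in section 8.

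\section{Dyadic decomposition and oscillatory integrals}

We may assume throughout that $t$ is small. Write
\[
\tau=t^{-1/(n-1)},\qquad\text{so that}\qquad t\tau^{n-1}=1 .
\]
Waves of frequency about $\tau$ cross one period in time $t$. The evolution of the sawtooth function, and its smooth truncations, are
\[
H(t,x)=\lim_{K\to\infty}\sum_{0<|k|\le K}\frac{e(tk^n+xk)}{2\pi ik},\qquad
H_N(t,x)=\sum_{k\ne0}\phi(k/N)\frac{e(tk^n+xk)}{2\pi ik}.
\]
By \eqref{AO} and partial summation, $H_N$ is uniformly bounded and tends to $H$. Since $B_N=H_N-H_{N/2}$, we have $H=H_N+\sum_{j\ge1}B_{2^jN}$ for every $N>0$.

The continuous analogue of $B_N$ is
\[
J(A,Z)=\int w(u)\,e(Au^n+Zu)\frac{du}{2\pi iu}.
\]
On the support of $w$ we have $1/2\le|u|\le2$. Integration by parts therefore gives
\begin{equation}\label{J1}
J(A,Z)\ll(|A|+|Z|)^{-2}\qquad\text{if }|Z|\ge n2^n|A|\text{ or }|Z|\le n2^{-n}|A|.
\end{equation}
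In the remaining case the second derivative test gives $J\ll|A|^{-1/2}$. Also $J(0,0)=0$, because $w$ is even. Hence in all cases
\begin{equation}\label{J2}
J(A,Z)\ll\min\big\{|A|+|Z|,\ (|A|+|Z|)^{-1/2}\big\}.
\end{equation}

Now let $v$ be a fixed smooth function with compact support not containing $0$, and put
\[
\alpha(u)=\frac{e(\frac18\sgn u^n)}{2\pi iu\sqrt{n(n-1)|u|^{n-2}}}.
\]
For $A\ge1$ and real $y$,
\[
\int v(u)\,e\big(A(u^n-yu)\big)\frac{du}{2\pi iu}
=A^{-1/2}\!\!\sum_{nu^{n-1}=y}\!\!v(u)\alpha(u)\,e\big((1-n)Au^n\big)+O\Big(\frac{A^{-3/2}}{1+y^2}\Big).
\]
This is stationary phase (H\"ormander 1983, section 7.7) when $y$ is bounded, and integration by parts when $y$ is large. Let $N\ge\tau$, $A=tN^n$ and $M=tN^{n-1}\ge1$. Poisson summation produces these integrals with $y=(m-x)/M$, $m\in\mathbb Z$, so
\begin{equation}\label{dual}
\sum_kv\Big(\frac kN\Big)\frac{e(tk^n+xk)}{2\pi ik}
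=A^{-1/2}\sum_m\ \sum_{nu^{n-1}=\frac{m-x}M}\!\!v(u)\alpha(u)\,e\big((1-n)Au^n\big)+O\big(MA^{-3/2}\big).
\end{equation}

\section{The contribution from very large frequencies}

This is where the Diophantine condition is removed. A good rational approximation to a small $t$ has a large denominator, unless it is $0/1$. The major arcs can therefore be summed, and need not be excluded. Put $C=2^{n+1}$.

\begin{lemma}\label{Ltail}
If $0<t\le1/4$ and $N_1\ge t^{-C}$, then uniformly in $x$,
\[
\sum_{j\ge0}|B_{2^jN_1}(t,x)|\ll t^{1/n-\eps}.
\]
\end{lemma}

\begin{proof}
For each $N=2^jN_1$, Dirichlet's theorem gives a reduced fraction $a/q$ with
\[
t=a/q+\beta,\qquad q\le N^{n-1/2},\qquad|\beta|\le q^{-1}N^{1/2-n}.
\]
Since $|\beta|<t$ we have $a\ne0$. Thus $1/q\le t+|\beta|\le2t$, and $q\ge1/(2t)\ge2$.

If $q>N^{1/2}$, then \eqref{Weyl} gives $B_N\ll N^{-1/C}$. These terms contribute $O(N_1^{-1/C})=O(t)$ in total.

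If $q\le N^{1/2}$, write $x=b/q+\xi$ with $|\xi|\le1/(2q)$. Poisson summation in residue classes gives
\[
B_N(t,x)=\frac1q\sum_{h\in\mathbb Z}G(a,b+h;q)\,J\big(\beta N^n,(\xi-h/q)N\big).
\]
We have $|\beta|N^n\le N^{1/2}/q$, while $|\xi-h/q|N\ge|h|N/(2q)$ for $h\ne0$. By \eqref{J1} the terms $h\ne0$ contribute $O(q^2N^{-2})=O(N^{-1})$. By \eqref{Hua},
\[
B_N(t,x)\ll q^{-1/n+\eps}|J(\beta N^n,\xi N)|+N^{-1}.
\]
For a given fraction $a/q$ the numbers $\beta$ and $\xi$ do not depend on $N$. Since $|\beta|N^n+|\xi|N$ at least doubles when $N$ doubles, \eqref{J2} shows that $\sum_N|J(\beta N^n,\xi N)|\ll1$.

It remains to sum $q^{-1/n+\eps}$ over the distinct fractions which arise in this second case. Each satisfies $|t-a/q|\le q^{-1}N^{-3/2}\le q^{-4}$. If two of them have denominators $q\le q'$, then $1/(qq')\le2q^{-4}$, so $q'\ge q^3/2\ge2q$. The denominators thus grow geometrically and start above $1/(2t)$, which proves the lemma.
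\end{proof}

\section{The contribution from intermediate frequencies}

When $N\gg\tau$ we have $N\lambda_2\gg1$, so the case $j=2$ of \eqref{vdC} reads
\begin{equation}\label{second}
B_N(t,x)\ll(tN^{n-2})^{1/2}.
\end{equation}
In particular $B_N\ll\tau^{-1/2}$ when $N\asymp\tau$.

\begin{lemma}\label{Lmid}
If $n\ge3$ and $\tau\le N\le t^{-C}$, then $B_N(t,x)\ll t^{\theta_n-\eps}$ uniformly in $x$.
\end{lemma}

\begin{proof}
Write $N=t^{-\beta}$, so that $1/(n-1)\le\beta\le C$.

Let $n=3$. If $\beta\ge8/11$, apply \eqref{Weyl} with $a=1$ and $q=\lfloor1/t\rfloor$. Since $qN^{-3}\le N^{-1}$, this gives $B_N\ll N^\eps(t+N^{-1})^{1/4}$, which suffices. If $\beta\le8/11$, apply \eqref{dual} with $v=w$, $A=t^{1-3\beta}$ and $M=t^{1-2\beta}$. The resulting sums run over $m-x\asymp M$ and have phases $\pm2A((m-x)/3M)^{3/2}$, whose fourth derivatives have size $AM^{-4}=t^{5\beta-3}$. Partial summation and \eqref{vdC} with $j=4$ give
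\begin{align*}
B_N&\ll A^{-1/2}M\big(t^{(5\beta-3)/14}+M^{-1/4}t^{-(5\beta-3)/14}\big)+MA^{-3/2}\\
&=t^{(2-\beta)/7}+t^{1/4-(5\beta-3)/14}+t^{(5\beta-1)/2}\ll t^{2/11}.
\end{align*}

Let $n=4$ or $5$. We use \eqref{vdC}, with $j$ chosen from the following table. The last column lists the powers of $t$ in its two terms, and each is at least $\theta_n$ in the range shown.
\[
\begin{array}{c|c|c|c}
n&\beta&j&\text{exponents}\\ \hline
4&[1/3,3/7]&2&(1-2\beta)/2,\quad2\beta-1/2\\
4&[3/7,4/7]&3&(1-\beta)/6,\quad(4\beta-1)/6\\
4&[4/7,C]&4&1/14,\quad\beta/4-1/14\\
5&[1/4,2/5]&3&(1-2\beta)/6,\quad(5\beta-1)/6\\
5&[2/5,8/15]&4&(1-\beta)/14,\quad(9\beta-2)/28\\
5&[8/15,C]&5&1/30,\quad\beta/8-1/30
\end{array}
\]

Let $n\ge6$, and put $\rho=n-1/\beta\ge1$, so that $\lambda_j=N^{\rho-j}$. The three terms in parentheses in \eqref{HB} are
\[
N^{-\frac{j-\rho}{j(j-1)}},\qquad N^{-\frac1{j(j-1)}},\qquad N^{-\frac{2\rho}{j^2(j-1)}},
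\]
and the second is the largest when $j/2\le\rho\le j-1$. If $\rho\le n-1$, choose $3\le j\le n$ with $j-2\le\rho\le j-1$. The condition $\rho\ge j/2$ can fail only when $j=3$ and $\rho<3/2$, and then \eqref{second} gives $B_N\ll N^{-1/4}$. So in either case $B_N\ll N^{\eps-1/(j(j-1))}$, where $N\ge t^{-1/(n+2-j)}$. By the inequality of the arithmetic and geometric means,
\[
j(j-1)(n+2-j)\le(j-\tfrac12)^2(n+2-j)\le\tfrac4{27}(n+\tfrac32)^3=1/\theta_n,
\]
as required. If $\rho\ge n-1$ then $N\ge1/t$, and \eqref{HB} with $j=n$ gives $B_N\ll N^\eps t^{1/(n(n-1))}$, which is smaller still.
\end{proof}

\section{The small frequencies, and proof of Theorem \ref{T1}}

Define
\[
I_N(t,\xi)={\rm p.v.}\int\phi(y/N)\,e(ty^n+\xi y)\frac{dy}{2\pi iy}.
\]

\begin{lemma}\label{Llow}
Let $0<\delta\le1/2$, and fix a power of two $c\le1/4$ with $n(2c)^{n-1}\le\delta/2$. If $c\tau/2\le N\le c\tau$, the following hold, with constants depending on $\delta$ and $c$.
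\begin{enumerate}
\item $I_N(t,\xi)=\frac12\sgn\xi+O((\tau\xi)^{-2})$ for $|\xi|\ge\delta$.
\item $H_N(t,x)=I_N(t,x)-x+O(\tau^{-2})$ for $|x|\le1-\delta$.
\item $I_N(t,st^{1/n})=\Phi(s)+O(\tau^{-1/2})$ for all real $s$. The error is $O(\tau^{-2})$ if $s$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_\xi I_N=\int\phi(y/N)e(ty^n+\xi y)\,dy$, and $|nty^{n-1}|\le\delta/2$ on the support. For $|\xi|\ge\delta$, three integrations by parts give $\partial_\xi I_N\ll N(N|\xi|)^{-3}$. By the Riemann--Lebesgue lemma and Dirichlet's integral, $I_N(t,\xi)\to\pm\frac12$ as $\xi\to\pm\infty$. Integrating from infinity proves part 1. The same argument applies to $I_N(0,\xi)$.

For part 2, apply Poisson summation to the smooth function
\[
g(y)=\phi(y/N)\frac{e(ty^n+xy)-1}{2\pi iy},\qquad g(0)=x.
\]
Since $\phi$ is even, $\sum_kg(k)=H_N(t,x)+x$ and $\hat g(0)=I_N(t,x)$. For $m\ne0$ we have $\hat g(m)=I_N(t,x-m)-I_N(0,-m)$. Here $x-m$ has the sign of $-m$, and $|x-m|\ge\delta|m|$. So $\hat g(m)\ll(\tau m)^{-2}$ by part 1.

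For part 3, a change of variable gives
\[
\Phi(s)=I_N(t,st^{1/n})+\sum_{j\ge1}J\big(A_j,sA_j^{1/n}\big),\qquad A_j=t(2^jN)^n\asymp2^{jn}\tau .
\]
Now use \eqref{J2} in general, and \eqref{J1} when $s$ is bounded.
\end{proof}

In this section we take $\delta=1/2$. Parts 1 and 3 with $st^{1/n}=\pm1/2$ prove \eqref{decay} for large $s$. The last display shows that $\Phi$ is continuous, so \eqref{decay} holds for all $s$.

For $|x|\le1/2$ we have $H(0,x)=\frac12\sgn x-x$. The error attached to a single jump is therefore
\[
E(t,x):=H(t,x)-H(0,x)-\Psi(xt^{-1/n})=H(t,x)+x-\Phi(xt^{-1/n}).
\]
For $k\ne0$ we have $c_k=(2\pi ik)^{-1}\int e(-ky)\,df(y)$, the integral being over a period. By \eqref{AO} and dominated convergence, $U(t,x)=c_0+\int H(t,x-y)\,df(y)$. Subtracting the same formula at $t=0$ shows that the error in \eqref{main} is exactly
\begin{equation}\label{conv}
\int_{(x-\frac12,\,x+\frac12]}E(t,x-y)\,df(y).
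\end{equation}
It therefore suffices to estimate $E$. By Lemma \ref{Llow}, for any $N\in[c\tau/2,c\tau]$,
\begin{equation}\label{Ehigh}
E(t,x)=(H-H_N)(t,x)+O(\tau^{-1/2})=\sum_{j\ge1}B_{2^jN}(t,x)+O(\tau^{-1/2}).
\end{equation}
Parseval's identity gives $\|E(t,\cdot)\|_{L^2}\ll\tau^{-1/2}=t^{1/(2n-2)}$. With Minkowski's inequality this proves the $L^2$ assertion of Theorem \ref{T1}.

Suppose that $n\ge3$. In \eqref{Ehigh} there are $O(1)$ blocks with $2^jN<\tau$, each $O(\tau^{-1/2})$ by \eqref{second}. The next $O(\log(1/t))$ blocks are covered by Lemma \ref{Lmid}, and the rest by Lemma \ref{Ltail}. Since $\theta_n<1/(2n-2)<1/n$, we obtain $E\ll t^{\theta_n-\eps}$.

Suppose that $n=2$. Let $z=t+i\eta$ with $\eta>0$, and let $g(v)=e(-v^2/4z)$, so that $|g|\le1$. We integrate the theta inversion formula
\[
\sum_ke(zk^2+yk)=(-2iz)^{-1/2}\sum_mg(y-m)
\]
from $y=0$ to $y=x$. As $H(z,0)=0$, this gives
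\[
H(z,x)+x=\int_{-\infty}^\infty e(zu^2)\frac{\sin2\pi xu}{2\pi u}\,du+(-2iz)^{-1/2}\sum_{m\ne0}\int_{-m}^{x-m}g(v)\,dv ,
\]
where the first integral is the term $m=0$. By Abel's theorem, as $\eta\to0$ we have $H(z,x)\to H(t,x)$, and the first integral tends to $\Phi(xt^{-1/2})$. It thus suffices to show that the sum over $m$ is $O(|z|)$. Since $g'(v)=-\pi ivg(v)/z$, integration by parts gives
\[
\int_{-m}^{x-m}g(v)\,dv=\frac z{\pi i}\,\frac{g(x-m)-g(m)}m+O\Big(\frac{|z|}{m^2}\Big).
\]
The terms $g(m)/m$ cancel in pairs. Write $g(v)=e(\mu v^2)\exp(-\nu v^2)$ with $\mu$ real and $\nu>0$. By the mean value theorem, $\exp(-\nu(x-m)^2)=\exp(-\nu m^2)+O(1/|m|)$ uniformly in $\nu$. Hence
\[
\sum_{m\ne0}\frac{g(x-m)}m=\sum_{m\ne0}\exp(-\nu m^2)\frac{e(\mu(m-x)^2)}m+O(1)\ll1,
\]
by \eqref{AO} and partial summation. So $E\ll t^{1/2}$, and Theorem \ref{T1} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
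The function $g=U(a/q,\cdot)$ equals $q^{-1}\sum_{b\bmod q}G(a,-b;q)f(\cdot+b/q)$, since both have Fourier coefficients $c_ke(ak^n/q)$. It is a step function, and $U(a/q+t,\cdot)$ is its evolution at time $t$. Apply Theorem \ref{T1} to $g$ at $x=x_0+st^{1/n}$. We have $g(x)+[g]\Psi(s)=g(x_0)+[g]\Phi(s)$, and by \eqref{decay} each other jump contributes $O(t^{1/(2n-2)})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
The bound for $B_N$ is sufficient, because it can replace Lemma \ref{Lmid} in the argument above. Conversely, apply \eqref{main} to $f=H(0,\cdot)$, for which $df$ is a unit mass at each integer minus Lebesgue measure. Since $n\ge3$, \eqref{decay} shows that Lebesgue measure contributes $O(t^{1/(2n-2)})$ to the integral in \eqref{main}. Hence $E\ll t^{\theta-\eps}$, and by \eqref{Ehigh} the same bound holds for $H-H_{c\tau}$. For $N\ge\tau\ge4c\tau$, the block $B_N$ is the convolution of $H-H_{c\tau}$ with $\sum_kw(k/N)e(kx)$. This kernel has bounded $L^1$ norm over a period, by Poisson summation.
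\end{proof}

\section{An expansion for $D(t,s)$, and the lower bounds}

From now on $|s|\le S$, and implied constants may depend on $\gamma$ and $S$. Put
\[
\xi=st^{1/n},\qquad\Lambda=\tau^{1/n},\qquad\text{so that}\qquad\tau\xi=\Lambda s .
\]
For the box, $U(t,\gamma+\xi)=2\gamma+H(t,2\gamma+\xi)-H(t,\xi)$. Define
\[
R_K(t,s)=(H-H_{K\tau})(t,2\gamma+\xi)-(H-H_{K\tau})(t,\xi).
\]
Apply Lemma \ref{Llow} with $\delta=\min(\gamma,\frac12-\gamma)$. Up to $O(\tau^{-2})$, it gives $H_{c\tau}(t,2\gamma+\xi)=\frac12-2\gamma-\xi$ and $H_{c\tau}(t,\xi)=\Phi(s)-\xi$. Therefore
\begin{equation}\label{DR}
D(t,s)=R_c(t,s)+O(\tau^{-2}).
\end{equation}

Let $\mathcal U$ be the set of real $u\ne0$ for which $d=nu^{n-1}$ lies in $\mathbb Z-2\gamma$ or in $\mathbb Z$. For $u\in\mathcal U$ put
\[
b_u=b_u(t)=\pm\alpha(u)\,e\big((1-n)u^n\tau\big),
\]
with the plus sign in the first case and the minus sign in the second. Put $b_u=0$ for $u\notin\mathcal U$. For $u\in\mathcal U$ we have
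\begin{equation}\label{amp}
|b_u|^2=\frac{n^{1/(n-1)}}{4\pi^2(n-1)}|d|^{-p}.
\end{equation}
If $n$ is even, each nonzero $d$ comes from one $u$. If $n$ is odd, only positive $d$ occur, and each comes from two values of $u$. It follows that $\sum_{u\in\mathcal U}|b_u|^2=\sigma^2$.

Let $\kappa(s)=e(s^2/4)$ if $n=2$ and $\kappa(s)=1$ otherwise, and normalise $D$ by
\[
\widetilde D(t,s)=\tau^{1/2}\kappa(s)D(t,s).
\]

\begin{lemma}\label{Lexp}
Fix $K\ge1$. As $t\to0^+$, uniformly for $|s|\le S$,
\begin{equation}\label{expn}
\widetilde D=P_K+\tau^{1/2}\kappa R_K+o(1),\qquad P_K(t,s)=\sum_{u\in\mathcal U}\phi(u/K)\,b_u\,e(u\Lambda s).
\end{equation}
Moreover, for fixed real $\omega$ and fixed smooth $W$ supported in $(-S,S)$,
\begin{equation}\label{coef}
\int\widetilde D(t,s)W(s)e(-\omega\Lambda s)\,ds=b_\omega(t)\int W+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We evaluate $R_c-R_K$ by \eqref{dual}, taking $N=A=\tau$, $M=1$ and $v(u)=\phi(u/K)-\phi(u/c)$. The stationary points solve $nu^{n-1}=d-\xi$, with $d\in\mathbb Z-2\gamma$ or $d\in\mathbb Z$, and only boundedly many contribute. The term $d=0$ vanishes, since $v=0$ near the origin. In the other terms $|d-\xi|\ge\delta$, so $\phi(u/c)=0$.

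On each branch of $nu^{n-1}=d$, the derivative of $(1-n)u^n$ with respect to $d$ is $-u$. So if $u$ now denotes the solution at $\xi=0$, the phase in \eqref{dual} is
\[
(1-n)u^n\tau+u\Lambda s+O(\tau\xi^2).
\]
For $n\ge3$ we have $\tau\xi^2=s^2\tau^{2/n-1}\to0$. For $n=2$ the remainder is exactly $-s^2/4$. The amplitudes differ by $o(1)$ from their values at $\xi=0$. With \eqref{DR} this proves \eqref{expn}.

For \eqref{coef}, choose $K\ge2|\omega|+1$. The term $P_K$ contributes $b_\omega\int W+o(1)$, because $\Lambda\to\infty$. The function $R_K$ is a bounded pointwise limit of finite sums of terms $O(1/|k|)\,e(k\Lambda s/\tau)$, with $|k|\ge K\tau$ and coefficients independent of $s$. For these $k$ we have $|k/\tau-\omega|\ge|k|/(2\tau)$. After $n$ integrations by parts, the contribution of $R_K$ is
\[
\ll\tau^{1/2}\sum_{|k|\ge K\tau}|k|^{-1}\big(|k|\Lambda/\tau\big)^{-n}\ll\tau^{-1/2}.\qedhere
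\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, part 1]
Take $0\le W\le1$ and a finite set $\mathcal V\subset\mathcal U$, and let $P=\sum_{u\in\mathcal V}b_ue(u\Lambda s)$. By \eqref{coef}, both $\int\widetilde D\,\overline PW$ and $\int|P|^2W$ tend to $\sum_{u\in\mathcal V}|b_u|^2\int W$. By the Cauchy--Schwarz inequality,
\[
\liminf_{t\to0^+}\int_{-S}^S|\widetilde D|^2\,ds\ge\sum_{u\in\mathcal V}|b_u|^2\int W .
\]
Now let $\mathcal V$ exhaust $\mathcal U$, and let $\int W$ tend to $2S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, part 4]
We test $\widetilde D$ against a Riesz product. Fix a large $L$, let $\ell$ run over the squarefree positive integers up to $L$, and put $u_\ell=(\ell/n)^{1/(n-1)}\in\mathcal U$. Since $n\ge3$, these numbers are linearly independent over $\mathbb Q$ (Besicovitch 1940). For $0<\eta\le1/2$ and real $\vartheta_\ell$, let
\[
Q(s)=\prod_\ell\big(1+2\eta\cos2\pi(u_\ell\Lambda s+\vartheta_\ell)\big)=\sum_\nu\eta^{|\nu|}e(-\nu\cdot\vartheta)\,e(-\omega_\nu\Lambda s).
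\]
Here $\nu=(\nu_\ell)$ has entries in $\{-1,0,1\}$, $|\nu|=\sum|\nu_\ell|$, and the frequencies $\omega_\nu=\sum\nu_\ell u_\ell$ are distinct. Take $W\ge0$ with $\int W=1$. Then $Q\ge0$ and, uniformly in $\vartheta$,
\[
\int QW=1+o(1),\qquad\int\widetilde DQW=\sum_\nu\eta^{|\nu|}e(-\nu\cdot\vartheta)\,b_{\omega_\nu}+o(1).
\]

The term $\nu=0$ of the last sum vanishes. The terms with $|\nu|=1$ total
\[
Z=\eta\sum_\ell\big(e(-\vartheta_\ell)b_{u_\ell}+e(\vartheta_\ell)b_{-u_\ell}\big).
\]
One choice of $\vartheta$ makes $\operatorname{Re}Z=\eta\sum|b_{u_\ell}+\overline{b_{-u_\ell}}|$, and another makes $\operatorname{Im}Z=\eta\sum|b_{u_\ell}-\overline{b_{-u_\ell}}|$. By the triangle inequality and \eqref{amp}, one of the two choices gives
\[
|Z|\ge\eta\sum_\ell|b_{u_\ell}|\ge c_1\eta L^{1-p/2},
\]
where $c_1>0$ does not depend on $L$, $\eta$ or $t$.

If $|\nu|=j\ge2$ then $n|\omega_\nu|^{n-1}\le j^{n-1}L$. The $\omega_\nu$ are distinct and $p/2<1$, so by \eqref{amp} all such terms together are
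\[
\ll\sum_{j\ge2}\eta^j(j^{n-1}L)^{1-p/2}\ll\eta^2L^{1-p/2}.
\]
Hence $\liminf_{t\to0^+}\sup_{|s|\le S}|\widetilde D|\ge(c_1\eta-c_2\eta^2)L^{1-p/2}$, with $c_2$ independent of $L$ and $\eta$. Fix $\eta<c_1/c_2$ and let $L\to\infty$.
\end{proof}

\section{Mean squares, and completion of the proof of Theorem \ref{T2}}

We need two bounds for the blocks which make up $R_K$. In both proofs the positive and negative frequencies are treated separately, and in the same way. Write $\tau_0=t_0^{-1/(n-1)}$.

\begin{lemma}\label{Lt}
Let $t_0$ be small and $\nu\in\{0,1\}$. Uniformly for $K\ge1$, $|s|\le S$ and real $x_0$,
\[
\frac1{t_0}\int_{t_0}^{2t_0}\big|(\partial_x^\nu B_{K\tau})(t,x_0+st^{1/n})\big|^2\,dt\ll(K\tau_0)^{2\nu-1}.
\]
\end{lemma}

\begin{proof}
Put $N=K\tau_0$ and $t=t_0y$. Majorise the range of integration by a smooth weight supported in $1/2\le y\le3$, and expand the square. A pair $k,l\asymp N$ gives an integral whose amplitude, with its first two derivatives, is $O(N^{2\nu-2})$. Up to a constant its phase is
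\[
F(y)=t_0y(k^n-l^n)+s(t_0y)^{1/n}(k-l).
\]
Now $t_0|k^n-l^n|\gg t_0N^{n-1}|k-l|\ge|k-l|$, while the first three derivatives of the second term are $O(t_0^{1/n}|k-l|)$. Two integrations by parts bound the integral by $N^{2\nu-2}(1+|k-l|)^{-2}$. Summing over $k$ and $l$ gives the result.
\end{proof}

\begin{lemma}\label{Ls}
Let $n=2$ or $3$. For all small $t$, all $N\ge\tau$ and all real $x_0$,
\[
\int_{-S}^S|B_N(t,x_0+st^{1/n})|^2\,ds\ll N^{-1}.
\]
\end{lemma}

\begin{proof}
Majorise $[-S,S]$ by a nonnegative Schwartz function whose Fourier transform is supported in $[-1,1]$. The contribution of the positive frequencies is then $\ll\sum_{|h|\le t^{-1/n}}|\Sigma_h|$, where
\[
\Sigma_h=\sum_{k,\,k+h>0}\frac{w(k/N)\,w((k+h)/N)}{k(k+h)}\,e(F(k)),\qquad F(y)=t\big((y+h)^n-y^n\big).
\]
Clearly $\Sigma_0\ll N^{-1}$. Let $h\ne0$. On the support of the weight we have $|F'|\asymp t|h|N^{n-2}$, $F''\ll|F'|/N$ and $F'''=0$.

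If $t|h|N^{n-2}\le1/24$ then $|F'|\le1/2$. Poisson summation and two integrations by parts give
\[
\Sigma_h\ll N^{-1}(t|h|N^{n-1})^{-2}+N^{-3}\ll N^{-1}h^{-2}.
\]
For $n=2$ this covers every $h$. Otherwise $n=3$ and $t|h|N\gg1$, and \eqref{vdC} with $j=2$ gives $\Sigma_h\ll N^{-1}(t|h|)^{1/2}$. Since $\sum_{|h|\le t^{-1/3}}(t|h|)^{1/2}\ll1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, parts 2 and 3]
Sum the lemmas over the blocks $B_{2^jK\tau}$, $j\ge1$, using Minkowski's inequality. For $K\ge1$ this gives
\begin{equation}\label{Rms}
\frac1{t_0}\int_{t_0}^{2t_0}\tau|R_K|^2\,dt\ll\frac1K\quad(n\ge2),\qquad
\int_{-S}^S\tau|R_K|^2\,ds\ll\frac1K\quad(n=2,3).
\end{equation}
Let $\sigma_K^2=\sum_u\phi(u/K)^2|b_u|^2$, which tends to $\sigma^2$ as $K\to\infty$.

As $t\to0^+$, the mean of $|P_K|^2$ over $|s|\le S$ tends to $\sigma_K^2$. By \eqref{expn} and \eqref{Rms}, when $n=2$ or $3$ every limit point of $Y(t)^{1/2}$ is $\sigma_K+O(K^{-1/2})$. Letting $K\to\infty$ proves part 2 for these $n$.

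Now fix $s\ne0$. The cross term of $|P_K|^2$ coming from $u\ne u'$ has phase
\[
(1-n)(u^n-u'^n)\tau+(u-u')s\tau^{1/n}.
\]
The two coefficients are not both zero, so one integration by parts shows that the mean of this term over $[t_0,2t_0]$ tends to zero. The mean of $|P_K|^2$ therefore tends to $\sigma_K^2$, and part 3 follows from \eqref{expn} and \eqref{Rms} as before.

Finally let $n\ge4$. The means in part 3 are bounded uniformly for $|s|\le S$, by \eqref{expn} and \eqref{Rms} with $K=1$. By dominated convergence, the mean of $Y$ over $[t_0,2t_0]$ tends to $\sigma^2$. In view of part 1, the mean $\eta_j$ of $|Y-\sigma^2|$ over $[2^{-j},2^{1-j}]$ tends to zero. From this interval remove the points where $|Y-\sigma^2|>\eta_j^{1/2}$, which form a proportion at most $\eta_j^{1/2}$ of it. What remains has density one, and $Y\to\sigma^2$ through it.
\end{proof}

\section{Uniform bounds at most times, and proof of Theorem \ref{T3}}

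We may assume that $t_0$ is small. The global bound rests on a sixth moment. The Weyl sum is large near $t=0$, so we use a weight which vanishes there.

\begin{lemma}\label{L6}
For $N\ge\tau_0$,
\[
\frac1{t_0}\int_{t_0}^{2t_0}\sup_x|B_N(t,x)|^6\,dt\ll N^{-2+\eps}.
\]
\end{lemma}

\begin{proof}
It suffices to treat the part $B^+$ of $B_N$ with $k>0$. Let $\eta(y)=y\eta_0(y)$, where $\eta_0$ is the Fourier transform of a nonzero, nonnegative smooth function supported in $[-\frac1{20},\frac1{20}]$. Then $\eta(0)=0$, $|\eta|\gg1$ on $[1,2]$, and $\hat\eta$ is supported in $[-\frac1{20},\frac1{20}]$.

Put $\Delta=\lceil t_0^{-1}N^{2-n}\rceil\le2N$. Split $B^+$ into $O(N/\Delta)$ sums $B_i^+$, each over $\Delta$ consecutive integers, and let
\[
F_i(t,x)=\eta(t/t_0)\,\eta(x/N)\,B^+_i(t,x).
\]
Divide the $x$-frequency by $N$ and the $t$-frequency by $N^n$. The spectra of the $F_i$ then lie over disjoint intervals of length $\delta=\Delta/N$, within $O(N^{-2}+t_0^{-1}N^{-n})=O(\delta^2)$ of the curve $\xi_2=\xi_1^n$. Thus \eqref{BD} applies.

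For $t=t_0y$ with $y\ne0$, we claim that
\[
B_i^+(t,x)\ll N^{-1}\Delta^{1/2}\big(|y|^{1/2}+|y|^{-1/2}\big).
\]
This is trivial if $\Delta=1$. Otherwise the phase has second derivative of size $|t|N^{n-2}\asymp|y|/\Delta$, and the claim follows from \eqref{vdC} with $j=2$. Since $\eta(0)=0$, the function $|\eta(y)|^6(|y|^3+|y|^{-3})$ is integrable. Hence $\|F_i\|_6\ll(t_0N)^{1/6}N^{-1}\Delta^{1/2}$. By periodicity in $x$ and \eqref{BD},
\[
N\int_{t_0}^{2t_0}\!\!\int_0^1|B^+|^6\,dx\,dt\ll\Big\|\sum_iF_i\Big\|_6^6\ll t_0N\cdot N^{-3+\eps}.
\]
As $B^+$ is a trigonometric polynomial of degree $O(N)$ in $x$, Bernstein's inequality gives $\sup_x|B^+|^6\ll N\int_0^1|B^+|^6dx$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, part 1]
For $t\in[t_0,2t_0]$ we may use \eqref{Ehigh} with $N=c\tau_0/2$, so that the dyadic scales do not depend on $t$. Put $N_*=t_0^{-3/(3n-4)}\ge\tau_0$. By \eqref{second}, the blocks up to $N_*$ contribute
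\[
\ll(tN_*^{n-2})^{1/2}\ll t^{1/(3n-4)}.
\]
The blocks beyond $t_0^{-C}$ (by Lemma \ref{Ltail}) and the term $O(\tau^{-1/2})$ are smaller than this. Let $X(t)$ be the sum of $\sup_x|B_N(t,x)|$ over the remaining blocks. By Lemma \ref{L6} and Minkowski's inequality,
\[
\Big(\frac1{t_0}\int_{t_0}^{2t_0}X^6\,dt\Big)^{1/6}\ll N_*^{-1/3}t_0^{-\eps/2}=t_0^{1/(3n-4)-\eps/2}.
\]
So $\sup_x|E(t,x)|\ll t^{1/(3n-4)-\eps}$ outside a set of measure $O(t_0^{1+3\eps})$. The assertion now follows from \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, part 2]
Let $x_0=0$ or $2\gamma$, let $K\ge1$, and put $g(s)=B_{K\tau}(t,x_0+st^{1/n})$. Then
\[
\sup_{|s|\le S}|g|^2\le\frac1{2S}\int_{-S}^S|g|^2\,ds+2\int_{-S}^S|gg'|\,ds,\qquad g'=t^{1/n}\partial_xB_{K\tau}.
\]
By Lemma \ref{Lt} and the Cauchy--Schwarz inequality, the mean of $\sup|g|^2$ over $t\in[t_0,2t_0]$ is
\[
\ll(K\tau_0)^{-1}+t_0^{1/n}\ll t_0^{1/n}.
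\]
In \eqref{DR}, write $R_c$ as a sum of such blocks, with $K>c$ running over powers of two. Those with $K<1$ contribute $O(\tau^{-1/2})$, by \eqref{second}. Those with $K>t_0^{-C}$ contribute $O(t^{1/n-\eps})$, by Lemma \ref{Ltail}. There are $O(\log(1/t_0))$ others. Hence $\sup_{|s|\le S}|D(t,s)|$ has a majorant whose root mean square over $[t_0,2t_0]$ is $O(t_0^{1/(2n)}\log(1/t_0))$. Chebyshev's inequality completes the proof.
\end{proof}

\section*{References}

{\small\parindent=0pt\parskip=4pt

Arkhipov, G. I. \& Oskolkov, K. I. 1989, On a special trigonometric series and its applications, {\it Math. USSR Sbornik} {\bf 62}, 145--155.

Berry, M. V. \& Klein, S. 1996, Integer, fractional and fractal Talbot effects, {\it J. Modern Optics} {\bf 43}, 2139--2164.

Besicovitch, A. S. 1940, On the linear independence of fractional powers of integers, {\it J. London Math. Soc.} {\bf 15}, 3--6.

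Biondini, G. \& Trogdon, T. 2017, Gibbs phenomenon for dispersive PDEs on the line, {\it SIAM J. Appl. Math.} {\bf 77}; arXiv:1411.6142.

Bourgain, J. \& Demeter, C. 2015, The proof of the $l^2$ decoupling conjecture, {\it Ann. of Math.} {\bf 182}, 351--389.

Chamizo, F. \& Ubis, A. 2014, Multifractal behavior of polynomial Fourier series, {\it Adv. Math.} {\bf 250}; arXiv:1208.6533.

Cram\'er, H. 1922, \"Uber zwei S\"atze des Herrn G. H. Hardy, {\it Math. Z.} {\bf 15}, 201--210.

DiFranco, J. C. \& McLaughlin, K. T.-R. 2005, A nonlinear Gibbs-type phenomenon for the defocusing nonlinear Schr\"odinger equation, {\it Int. Math. Res. Pap.} {\bf 8}, 403--459.

Erdo\u{g}an, M. B. \& Shakan, G. 2019, Fractal solutions of dispersive partial differential equations on the torus, {\it Selecta Math.} {\bf 25}; arXiv:1803.00674.

Hardy, G. H. 1916, On Dirichlet's divisor problem, {\it Proc. London Math. Soc.} (2) {\bf 15}, 1--25.

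Heath-Brown, D. R. 2017, A new $k$-th derivative estimate for exponential sums via Vinogradov's mean value, {\it Proc. Steklov Inst. Math.} {\bf 296}; arXiv:1601.04493.

H\"ormander, L. 1983, {\it The analysis of linear partial differential operators I}, Springer.

McLaughlin, K. D. T.-R. \& Pitt, N. J. E. 2011, On ringing effects near jump discontinuities for periodic solutions to dispersive partial differential equations, arXiv:1107.1571.

Olver, P. J. 2010, Dispersive quantization, {\it Amer. Math. Monthly} {\bf 117}, 599--610.

Oskolkov, K. I. 1992, A class of I. M. Vinogradov's series and its applications in harmonic analysis, in {\it Progress in approximation theory}, Springer Ser. Comput. Math. {\bf 19}, Springer.

Rivoal, T. \& Seuret, S. 2015, Hardy--Littlewood series and even continued fractions, {\it J. Anal. Math.} {\bf 125}; arXiv:1211.5426.

Stein, E. M. \& Wainger, S. 1990, Discrete analogues of singular Radon transforms, {\it Bull. Amer. Math. Soc.} {\bf 23}, 537--544.

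Titchmarsh, E. C. 1986, {\it The theory of the Riemann zeta-function}, 2nd edition, OUP.

Vaughan, R. C. 1997, {\it The Hardy--Littlewood method}, 2nd edition, CUP.
}

\end{document}
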